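\documentclass[letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newlist{enumarabic}{enumerate}{1}
\setlist[enumarabic]{font=\normalfont,label=(\arabic*),leftmargin=0.3in}
\newlist{enumroman}{enumerate}{1}
\setlist[enumroman]{font=\normalfont,label=(\roman*),leftmargin=0.3in}
\newlist{enumalph}{enumerate}{1}
\setlist[enumalph]{font=\normalfont,label=(\alph*),leftmargin=0.3in}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\qq}{\mathfrak q}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}
\DeclareMathOperator{\Tor}{Tor}
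\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[A short proof of the syzygy criterion]{A short proof of the syzygy criterion\\in equivariant cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55N91; secondary 13D02}

\begin{abstract}
  A theorem of Allday, Franz and Puppe relates the partial exactness of the
  Atiyah--Bredon sequence to syzygies, for actions of tori and \(p\)-tori and
  coefficients of characteristic~\(p\). We give a short proof of it in full generality.
  On the algebraic side, the horseshoe lemma and the Koszul complex replace
  all arguments involving depth and localization.
\end{abstract}

\maketitle

\section{Introduction}

In~\cite{AFP}, Allday, Franz and Puppe carried their theory of syzygies in equivariant
cohomology \cite{AFP1},~\cite{AFP2} over to coefficients in a field~\(\kk\) of characteristic~\(p>0\).
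Let \(T=(S^{1})^{r}\) be a torus, \(G\cong(\Z_{p})^{r}\) its maximal \(p\)-torus and \(R=H^{*}(BT;\kk)\).
Suppose that \(\Gamma=T\) or \(\Gamma=G\) acts on a space~\(X\) as in Section~\ref{sec:top},
and write \(X_{i}\) for the union of the \(G\)-orbits of cardinality at most~\(p^{i}\).
The augmented \emph{Atiyah--Bredon sequence} is the complex of \(R\)-modules
\begin{equation}
  \label{eq:AB}
  0 \to H_{\Gamma}^{*}(X) \to H_{\Gamma}^{*}(X_{0}) \to H_{\Gamma}^{*+1}(X_{1},X_{0})
  \to \dots \to H_{\Gamma}^{*+r}(X_{r},X_{r-1}) \to 0,
\end{equation}
in which \(H_{\Gamma}^{*}(X)\) has position~\(-1\). The maps are the restriction to~\(X_{0}\),
followed by connecting homomorphisms of triples.
The core of the main result of~\cite{AFP} is the first sentence of the following theorem.

\begin{theorem}
  \label{thm:intro}
  The sequence~\eqref{eq:AB} is exact at all positions~\(i\le j-2\) if and only if
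  \(H_{\Gamma}^{*}(X)\) is a \(j\)-th syzygy over~\(R\).
  In this case \(H_{\Gamma}^{*}(X)\) is a \(j\)-th syzygy of the module~\(H_{\Gamma}^{*}(X,X_{j-1})\).
\end{theorem}

For \(j=2\) one obtains the characterization of the exactness of the Chang--Skjelbred sequence
by reflexivity~\cite[Thm.~1.1]{AFP}. The complete result \cite[Thms.~8.3~\&~8.5]{AFP} has
further equivalent conditions, about regular sequences of linear forms, freeness over subrings
and restriction to subtori. We prove all of it (Theorem~\ref{thm:main}), including the versions
for compact supports and twisted coefficients and the variant for \(2\)-tori~\cite[Thm.~10.2]{AFP}.

What makes the proof short is the second sentence of Theorem~\ref{thm:intro}.
Instead of verifying a criterion for being a syzygy, we name the module of which
\(H_{\Gamma}^{*}(X)\) is a syzygy and build the resolution with the horseshoe lemma.
The same resolution yields the converse. If exactness first fails at position~\(i-1\),
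then some non-zero class in~\(H_{\Gamma}^{*}(X,X_{i-1})\) is annihilated by \(i+1\) independent
linear forms defined over~\(\FF_{p}\). Dimension shifting turns this class into a first Koszul
homology class of~\(H_{\Gamma}^{*}(X)\), so that these forms are not a regular sequence on it.
The condition on linear forms thereby becomes part of a single cycle of implications.

The proof in~\cite{AFP} rests on the characterization of syzygies by their depth at all prime ideals,
the Auslander--Buchsbaum formula and a lemma on exactness outside two adjacent positions.
Linear forms are treated separately there, by a comparison of localized Ext modules based on the
localization theorem and~\cite{Franz}. In addition, that proof uses a converse to the
Leray--Hirsch theorem and the Eilenberg--Moore spectral sequence. We need none of these.
For \(p=2\) and finite \(G\)-CW complexes, Bourguiba, Lannes, Schwartz and Zarati~\cite{BLSZ}
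have given another proof, by means of unstable modules over the Steenrod algebra.
Their algebraic complexes are studied further by Powell~\cite{Powell}.

Several of our ingredients are well known. Breaking \eqref{eq:AB} into short exact sequences goes back to
Atiyah~\cite[Lecture~7]{Atiyah} and Bredon~\cite{Bredon1974}, see also Franz--Puppe~\cite[Lemma~4.1]{FP}.
The latter paper already relates the exactness of the whole sequence to the vanishing of a module~\(\Tor_{1}\).
Our computation for the strata is essentially the one in~\cite[Prop.~6.1]{AFP}, and the
argument with Gysin sequences is standard. Lemma~\ref{lem:horseshoe} belongs to the folklore of
stable module theory~\cite{AB}; compare Otake~\cite{Otake} for related statements.
Our contribution is to observe that this lemma gives both directions of the theorem.

The note has an algebraic and a topological half. Section~\ref{sec:alg} contains three lemmas
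on modules over polynomial rings, from which we deduce an algebraic form of the theorem
in Section~\ref{sec:couples}. After fixing topological conventions in Section~\ref{sec:top},
we describe the strata of the orbit filtration in Section~\ref{sec:strata} and prove
the main result in Section~\ref{sec:main}. Section~\ref{sec:remarks} deals with \(2\)-tori
and with characteristic~\(0\).

\section{Algebraic preliminaries}
\label{sec:alg}

In this section and the next, \(R\) is a polynomial ring over a field~\(\kk\) in \(r\)~variables of
the same positive degree, and \(V\subset R\) is the span of the variables over the prime field of~\(\kk\).
Modules are graded and bounded below, but not necessarily finitely generated.
Maps are homogeneous, and we suppress degree shifts.
By the graded Nakayama lemma, a module~\(N\) over a graded polynomial ring is free
if and only if \(\Tor_{1}(N,\kk)=0\). In particular, direct summands of free modules are free.

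\subsection{Koszul homology}

Let \(a=(a_{1},\dots,a_{s})\) be a linearly independent sequence in~\(V\).
We call the ideal~\((a)\) a \emph{linear ideal of height~\(s\)}.
The Koszul complex of~\(a\) over~\(R\) resolves \(R/(a)\), and the one over the subring~\(\kk[a]\)
resolves~\(\kk\), see~\cite[Sec.~4.5]{Weibel}. The Koszul homology of an \(R\)-module~\(N\) therefore is
\begin{equation}
  \label{eq:koszul-tor}
  H_{n}(a;N) = \Tor_{n}^{R}(N,R/(a)) = \Tor_{n}^{\kk[a]}(N,\kk).
\end{equation}
It vanishes for~\(n>s\), and in the top degree we have
\begin{equation}
  \label{eq:koszul-top}
  H_{s}(a;N) = \{\, x\in N \mid a_{1}x=\dots=a_{s}x=0 \,\}.
\end{equation}
The sequence~\(a\) is \emph{regular} on~\(N\) if each~\(a_{n}\) acts injectively
on~\(N/(a_{1},\dots,a_{n-1})N\).

\begin{lemma}
  \label{lem:koszul}
  The following are equivalent: \(a\) is regular on~\(N\); \(H_{1}(a;N)=0\);
  \(N\)~is free over~\(\kk[a]\).
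\end{lemma}

\begin{proof}
  A regular sequence has no Koszul homology in positive degrees~\cite[Sec.~4.5]{Weibel}.
  The second condition implies the third by~\eqref{eq:koszul-tor}, and the third clearly implies the first.
\end{proof}

\subsection{Syzygies}

A module~\(N\) is a \emph{\(j\)-th syzygy of~\(M\)} if there is an exact sequence
\begin{equation}
  \label{eq:syzygy}
  0 \to N \to F_{j-1} \to \dots \to F_{0} \to M \to 0
\end{equation}
in which all~\(F_{n}\) are finitely generated and free. For~\(j=0\) this means \(N\cong M\).
One calls \(N\) a \emph{\(j\)-th syzygy} if such an~\(M\) exists.
Shifting dimensions along~\eqref{eq:syzygy} gives
\begin{equation}
  \label{eq:shift}
  \Tor_{1}^{R}(N,-) \cong \Tor_{j+1}^{R}(M,-),
  \qquad\text{hence}\qquad
  H_{1}(a;N) \cong H_{j+1}(a;M).
\end{equation}
This does not require the sequence~\eqref{eq:syzygy} to be graded.

\begin{lemma}
  \label{lem:horseshoe}
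  Let \(0\to M\to C\to M'\to0\) be an exact sequence of finitely generated modules
  with \(\Tor^{R}_{i+1}(C,\kk)=0\). Then any \(i\)-th syzygy~\(N\) of~\(M\) is an \((i+1)\)-st syzygy of~\(M'\).
\end{lemma}

\begin{proof}
  For~\(i=0\) the module~\(C\) is free, and we are done. Otherwise take exact sequences
  \begin{gather}
    0 \to N \to F_{i-1} \to \dots \to F_{0} \to M \to 0, \\
    \label{eq:res-right}
    0 \to N' \to F'_{i-1} \to \dots \to F'_{0} \to M' \to 0
  \end{gather}
  with finitely generated free modules~\(F_{n}\) and~\(F'_{n}\).
  The horseshoe lemma~\cite[Sec.~2.2]{Weibel} provides exact sequences
  \begin{gather}
    \label{eq:res-middle}
    0 \to W \to F_{i-1}\oplus F'_{i-1} \to \dots \to F_{0}\oplus F'_{0} \to C \to 0, \\
    \label{eq:kernels}
    0 \to N \to W \to N' \to 0.
  \end{gather}
  By~\eqref{eq:res-middle}, \(W\) is finitely generated with \(\Tor_{1}^{R}(W,\kk)=\Tor^{R}_{i+1}(C,\kk)=0\),
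  hence free. Now splice \eqref{eq:kernels} and~\eqref{eq:res-right}.
\end{proof}

\subsection{Elementary modules}

Let \(0\le i\le r\). We say that \(N\) is \emph{elementary of height~\(i\)}
if \(V\) has a basis~\(t_{1}\),~\dots,~\(t_{r}\) such that \(N\) is annihilated by a power of
the ideal~\((t_{1},\dots,t_{i})\) and free over~\(R'=\kk[t_{i+1},\dots,t_{r}]\).
This property passes to direct summands.

\begin{lemma}
  \label{lem:elementary}
  If \(N\) is elementary of height~\(i\), then \(\Tor^{R}_{i+1}(N,\kk)=0\).
\end{lemma}

\begin{proof}
  Since \(N\) is free over~\(R'\), a free resolution of~\(N\) over~\(R\) stays exact if we apply \(-\otimes_{R'}\kk\).
  Thus \(\Tor^{R}_{i+1}(N,\kk)=\Tor^{\kk[t_{1},\dots,t_{i}]}_{i+1}(N\otimes_{R'}\kk,\kk)=0\).
\end{proof}

\section{Partial exactness for exact couples}
\label{sec:couples}

Suppose that we are given modules~\(M^{i}\) and~\(C^{i}\) for~\(i\ge0\), which vanish for~\(i>r\),
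and for each~\(i\) a periodic long exact sequence
\begin{equation}
  \label{eq:couple}
  \cdots \longrightarrow M^{i+1} \xrightarrow{\;\alpha_{i}\;} M^{i} \xrightarrow{\;\beta_{i}\;} C^{i}
  \xrightarrow{\;\gamma_{i}\;} M^{i+1} \xrightarrow{\;\alpha_{i}\;} M^{i} \longrightarrow \cdots .
\end{equation}
These data define a complex
\begin{equation}
  \label{eq:complex}
  0 \longrightarrow M^{0} \xrightarrow{\;\beta_{0}\;} C^{0} \xrightarrow{\beta_{1}\gamma_{0}} C^{1}
  \xrightarrow{\beta_{2}\gamma_{1}} \cdots \longrightarrow C^{r} \longrightarrow 0
\end{equation}
with \(M^{0}\) at position~\(-1\) and \(C^{i}\) at position~\(i\). We assume the following.
\begin{enumarabic}
\item \(M^{0}\) is finitely generated.
\item For \(0\le i\le r\), the module~\(C^{i}\) is a finite direct sum of elementary modules of height~\(i\).
\end{enumarabic}

\begin{lemma}
  \label{lem:finite}
  Let \(i\ge0\).
  \begin{enumroman}
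  \item \label{finite-1} \(M^{i}\) is annihilated by a finite product of linear ideals of height~\(i\).
  \item \label{finite-2} \(M^{i}\) and~\(C^{i}\) are finitely generated.
  \end{enumroman}
\end{lemma}

\begin{proof}
  We prove \ref{finite-1} by descending induction, using the empty product for~\(i>r\).
  By assumption, \(C^{i}\) is annihilated by a product of the required kind. So is \(M^{i+1}\),
  because a linear ideal of height~\(i+1\) contains one of height~\(i\).
  The product of these two ideals annihilates \(M^{i}\) by~\eqref{eq:couple}.

  For~\ref{finite-2} we use ascending induction. Suppose that \(M^{i}\) is finitely generated, \(i\le r\),
  and let \(N\) be one of the elementary summands of~\(C^{i}\), with \(R'=\kk[t_{i+1},\dots,t_{r}]\) as above.
  Every \((i+1)\)-dimensional subspace of~\(V\) meets the span of~\(t_{i+1}\),~\dots,~\(t_{r}\) non-trivially.
  By~\ref{finite-1} there is thus a non-zero homogeneous~\(f\in R'\) with~\(fM^{i+1}=0\).
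  As \(N\) is free over~\(R'\), we get
  \begin{equation}
    N \cong fN \subset \ker\gamma_{i} = \im\beta_{i},
  \end{equation}
  so that \(N\) is finitely generated. Hence so is \(C^{i}\), and by~\eqref{eq:couple} also \(M^{i+1}\).
\end{proof}

\begin{theorem}
  \label{thm:alg}
  For any~\(j\ge0\) the following conditions are equivalent.
  \begin{enumalph}
  \item \label{alg-a} The complex~\eqref{eq:complex} is exact at all positions~\(i\le j-2\).
  \item \label{alg-b} The maps~\(\beta_{i}\) are injective for all~\(i<j\).
  \item \label{alg-c} \(M^{0}\) is a \(j\)-th syzygy of~\(M^{j}\).
  \item \label{alg-d} \(M^{0}\) is a \(j\)-th syzygy.
  \item \label{alg-e} \(H_{1}(a;M^{0})=0\) for all linearly independent sequences~\(a\) in~\(V\) of length at most~\(j\).
  \end{enumalph}
\end{theorem}

\begin{proof}
  Note that if \(\beta_{i}\) is injective, then \(\alpha_{i}=0\), and \eqref{eq:couple} reduces to a short exact sequence
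  \begin{equation}
    \label{eq:short}
    0 \longrightarrow M^{i} \xrightarrow{\;\beta_{i}\;} C^{i} \xrightarrow{\;\gamma_{i}\;} M^{i+1} \longrightarrow 0.
  \end{equation}

  \ref{alg-a}\,\(\Leftrightarrow\)\,\ref{alg-b}:
  Exactness at position~\(-1\) means that \(\beta_{0}\) is injective.
  If \(\beta_{0}\),~\dots,~\(\beta_{i}\) are injective, then \(\gamma_{0}\),~\dots,~\(\gamma_{i}\) are surjective.
  The differential arriving at~\(C^{i}\) then has image~\(\im\beta_{i}=\ker\gamma_{i}\).
  This equals \(\ker(\beta_{i+1}\gamma_{i})\) if and only if \(\beta_{i+1}\) is injective.
  The equivalence follows by induction.

  \ref{alg-b}\,\(\Rightarrow\)\,\ref{alg-c}:
  Apply Lemma~\ref{lem:horseshoe} to~\eqref{eq:short} for~\(i=0\),~\dots,~\(j-1\) in turn, with~\(N=M^{0}\).
  Its hypotheses hold by Lemmas~\ref{lem:elementary} and~\ref{lem:finite}\,\ref{finite-2}.

  \ref{alg-c}\,\(\Rightarrow\)\,\ref{alg-d} is trivial, and
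  \ref{alg-d}\,\(\Rightarrow\)\,\ref{alg-e} follows from~\eqref{eq:shift} because \(H_{j+1}(a;-)=0\).

  \ref{alg-e}\,\(\Rightarrow\)\,\ref{alg-b}:
  Otherwise let \(i<j\) be minimal with \(N=\ker\beta_{i}\ne0\).
  Being a quotient of~\(M^{i+1}\), the module~\(N\) is annihilated by a product~\(\qq_{1}\cdots\qq_{n}\)
  of linear ideals of height~\(i+1\). The last non-zero module in the chain
  \(N\supset\qq_{1}N\supset\qq_{1}\qq_{2}N\supset\cdots\) is annihilated by one of them,
  say by the ideal generated by~\(a=(a_{1},\dots,a_{i+1})\).
  Hence \(H_{i+1}(a;M^{i})\ne0\) by~\eqref{eq:koszul-top}.
  By the minimality of~\(i\) and the implication \ref{alg-b}\,\(\Rightarrow\)\,\ref{alg-c},
  the module~\(M^{0}\) is an \(i\)-th syzygy of~\(M^{i}\). So \eqref{eq:shift} gives
  \begin{equation}
    H_{1}(a;M^{0}) \cong H_{i+1}(a;M^{i}) \ne 0,
  \end{equation}
  which contradicts~\ref{alg-e} since \(i+1\le j\).
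\end{proof}

\section{Topological preliminaries}
\label{sec:top}

\subsection{Groups}

We return to the notation of the introduction, so that \(\kk\) has characteristic~\(p\),
\(R=H^{*}(BT)\) and \(\Gamma\in\{T,G\}\). The subspace~\(V\subset R\) is
\begin{equation}
  V = H^{2}(BT;\FF_{p}) = \Hom(T,S^{1})\otimes_{\Z}\FF_{p} = \Hom(G,S^{1}).
\end{equation}
By \emph{coordinates} on~\(T\) we mean an isomorphism \((\chi_{1},\dots,\chi_{r})\colon T\to(S^{1})^{r}\).
The reductions~\(t_{1}\),~\dots,~\(t_{r}\) of the~\(\chi_{n}\) modulo~\(p\) form a basis for~\(V\).
Up to rescaling one of its members, every basis arises this way: the group~\(SL_{r}(\FF_{p})\)
is generated by elementary matrices, so that \(SL_{r}(\Z)\) maps onto it.

\subsection{Spaces and cohomology}

Spaces are Hausdorff, second-countable, locally compact and of finite covering dimension.
This class is closed under passing to closed subspaces, one-point compactifications, double covers and
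quotients by finite groups.
For a closed \(\Gamma\)-pair~\((A,B)\) in~\(X\), we write \(H_{\Gamma}^{*}(A,B)\) for the Alexander--Spanier
cohomology of~\((A_{\Gamma},B_{\Gamma})\) with coefficients in~\(\kk\), where \(A_{\Gamma}=ET\times_{\Gamma}A\).
In any given degree, \(ET\) may be replaced by~\((S^{2n+1})^{r}\) with large~\(n\).
For locally contractible pairs, as assumed in~\cite{AFP}, this agrees with singular cohomology.

We also allow the following variants, see~\cite[Secs.~2.3~\&~2.6]{AFP2}.
Cohomology with \emph{compact supports} is \(H_{\Gamma}^{*}(A^{+},B^{+})\), where \(A^{+}=A\cup\{\infty\}\)
is taken in the one-point compactification of~\(X\).
\emph{Twisted coefficients} only occur for odd~\(p\). They are given by a \(\Gamma\)-equivariant double
cover~\(X'\to X\), which in~\cite{AFP} is an orientation cover. Twisted cohomology is the \((-1)\)-eigenspace
of the deck transformation in the equivariant cohomology, with either kind of supports, of the preimage~\((A',B')\).

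We fix one of these variants and denote it again by~\(H_{\Gamma}^{*}\), and likewise for subgroups of~\(\Gamma\).
\emph{We assume that \(H_{\Gamma}^{*}(X)\) is finitely generated over~\(R\).}
All these hypotheses are among those of~\cite[Sec.~4.2]{AFP}.

Apart from the long exact sequence of a triple and the Künneth formula, we use four textbook facts,
see~\cite[Chs.~II~\&~IV]{Bredon1997} and~\cite{AP}. The first two hold for all variants,
as one sees by applying them to compactifications and covers and taking eigenspaces.
The other two are only needed for closed supports and constant coefficients.

\begin{enumroman}
\item \label{top-excision}
  (Excision) Let \(A=B\cup A_{1}\cup\dots\cup A_{m}\) be a union of closed \(\Gamma\)-stable subsets
  such that the~\(A_{n}\setminus B\) are disjoint.
  Then \(H_{\Gamma}^{*}(A,B)=\bigoplus_{n}H_{\Gamma}^{*}(A_{n},A_{n}\cap B)\).
\item \label{top-gysin}
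  (Gysin sequence) Let \(X\) be a \(T\)-space, let \(K\subset T\) be a subtorus, and let \(\chi\) be a character
  of~\(T\) that is non-trivial on~\(K\), with reduction~\(t\in V\). Put \(K'=K\cap\ker\chi\).
  The circle bundle~\(X_{K'}\to X_{K}\) gives an exact sequence of \(R\)-modules
  \begin{equation*}
    H_{K}^{*-2}(X) \xrightarrow{\;t\;} H_{K}^{*}(X) \longrightarrow H_{K'}^{*}(X)
    \longrightarrow H_{K}^{*-1}(X) \xrightarrow{\;t\;} H_{K}^{*+1}(X).
  \end{equation*}
\item \label{top-LH}
  (Leray--Hirsch) For a closed \(T\)-pair there is an isomorphism of \(R\)-modules
  \(H_{G}^{*}(A,B)\cong H^{*}(T/G)\otimes H_{T}^{*}(A,B)\). In particular, \(H^{*}(BG)\) is free over~\(R\).
  Indeed, \(A_{G}\to A_{T}\) is a pull-back of~\(BG\to BT\). The latter is a product of circle bundles whose
  Euler classes are divisible by~\(p\), so that \(H^{*}(BG)\) surjects onto the cohomology of the fibre~\(T/G\).
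\item \label{top-free}
  (Free actions, \cite[Prop.~3.10.9]{AP}) Let \(Q\) be a finite group and \((A,B)\) a closed \(Q\)-pair
  such that \(Q\) acts freely on~\(A\setminus B\). Then \(H_{Q}^{*}(A,B)=H^{*}(A/Q,B/Q)\),
  which vanishes in large degrees.
\end{enumroman}

\section{The strata of the orbit filtration}
\label{sec:strata}

The sets~\(X_{i}\) are closed and \(\Gamma\)-stable, with \(X_{-1}=\varnothing\) and \(X_{i}=X\) for~\(i\ge r\).

\begin{proposition}
  \label{prop:strata}
  For \(0\le i\le r\), the \(R\)-module~\(H_{\Gamma}^{*}(X_{i},X_{i-1})\) is a finite direct sum
  of elementary modules of height~\(i\).
\end{proposition}

\begin{proof}
  The set~\(X_{i}\) is the union of the fixed point sets~\(X^{P}\) of the subgroups~\(P\subset G\) of index~\(p^{i}\),
  and every~\(x\in X^{P}\setminus X_{i-1}\) has isotropy group~\(G_{x}=P\). By~\ref{top-excision},
  \begin{equation}
    H_{\Gamma}^{*}(X_{i},X_{i-1}) = \bigoplus_{P} H_{\Gamma}^{*}(X^{P},X^{P}\cap X_{i-1}).
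  \end{equation}
  It therefore suffices to prove that \(H_{\Gamma}^{*}(A,B)\) is elementary of height~\(i\) for any closed
  \(\Gamma\)-pair such that \(P\) acts trivially on~\(A\) and \(G/P\) freely on~\(A\setminus B\).

  This hypothesis is inherited by~\((A^{+},B^{+})\). For odd~\(p\) it is also inherited by~\((A',B')\)
  because \(P\) must act trivially on each two-point fibre. Since direct summands of elementary modules are elementary,
  we may assume closed supports and constant coefficients. For the same reason, \ref{top-LH} allows us to assume \(\Gamma=G\).

  Choose coordinates on~\(T\) such that \(t_{1}\),~\dots,~\(t_{i}\) span the annihilator of~\(P\) in~\(V\).
  Let \(T''\) be the product of the first \(i\)~circles and \(T'\) that of the others.
  Then \(P=G\cap T'\), and \(Q=G\cap T''\) is a complement to it. As \(P\) acts trivially,
  we have \((A_{G},B_{G})=(A_{Q},B_{Q})\times BP\) over~\(BT''\times BT'\), whence
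  \begin{equation}
    \label{eq:kunneth}
    H_{G}^{*}(A,B) = H_{Q}^{*}(A,B)\otimes H^{*}(BP)
  \end{equation}
  as modules over~\(R=\kk[t_{1},\dots,t_{i}]\otimes\kk[t_{i+1},\dots,t_{r}]\).
  The first factor is bounded by~\ref{top-free}, hence annihilated by a power of~\((t_{1},\dots,t_{i})\).
  The second one is free over~\(\kk[t_{i+1},\dots,t_{r}]\) by~\ref{top-LH}, applied to~\(P\subset T'\).
\end{proof}

\section{Main result}
\label{sec:main}

The following statement contains Theorem~\ref{thm:intro} as well as~\cite[Thms.~8.3~\&~8.5]{AFP}.
Supports may be closed or compact, and coefficients constant or twisted.

\begin{theorem}
  \label{thm:main}
  Let \(X\) be a \(\Gamma\)-space, where \(\Gamma=T\) or~\(G\), and let \(j\ge0\).
  The following conditions are equivalent.
  \begin{enumarabic}
  \item \label{main-1} The sequence~\eqref{eq:AB} is exact at all positions~\(i\le j-2\).
  \item \label{main-2} The \(R\)-module \(H_{\Gamma}^{*}(X)\) is a \(j\)-th syzygy.
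  \item \label{main-3} All sequences of at most~\(j\) linearly independent elements of~\(H^{2}(BT;\FF_{p})\)
    are regular on~\(H_{\Gamma}^{*}(X)\).
  \item \label{main-4} For each subtorus~\(K\subset T\) of corank at most~\(j\),
    the module \(H_{\Gamma}^{*}(X)\) is free over the subring~\(H^{*}(B(T/K))\subset R\).
  \end{enumarabic}
  If they hold, then \(H_{\Gamma}^{*}(X)\) is a \(j\)-th syzygy of~\(H_{\Gamma}^{*}(X,X_{j-1})\).
  For~\(\Gamma=T\) they are also equivalent to the following.
  \begin{enumarabic}[start=5]
  \item \label{main-5} For each subtorus~\(K\subset T\) of corank at most~\(j\),
    restriction maps \(H_{T}^{*}(X)\) onto~\(H_{K}^{*}(X)\).
  \end{enumarabic}
\end{theorem}

\begin{proof}
  Set \(M^{i}=H_{\Gamma}^{*}(X,X_{i-1})\) and \(C^{i}=H_{\Gamma}^{*}(X_{i},X_{i-1})\),
  and let \eqref{eq:couple} be the long exact sequence of the triple~\((X,X_{i},X_{i-1})\).
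  By the naturality of the connecting homomorphism, the complex~\eqref{eq:complex} is the sequence~\eqref{eq:AB}.
  Proposition~\ref{prop:strata} shows that Theorem~\ref{thm:alg} applies.
  Together with Lemma~\ref{lem:koszul}, it gives the equivalence of \ref{main-1},~\ref{main-2} and~\ref{main-3}
  and the claim about~\(H_{\Gamma}^{*}(X,X_{j-1})\).

  For the remaining conditions, choose coordinates on~\(T\) and put
  \(K_{s}=\ker\chi_{1}\cap\dots\cap\ker\chi_{s}\), with~\(K_{0}=T\).
  As the coordinates vary, \(K_{s}\) runs through all subtori of corank~\(s\), and \((t_{1},\dots,t_{s})\)
  through all linearly independent sequences of length~\(s\) in~\(V\), up to a rescaling that does not affect regularity.

  \ref{main-3}\,\(\Leftrightarrow\)\,\ref{main-4}:
  This is Lemma~\ref{lem:koszul} because \(H^{*}(B(T/K_{s}))=\kk[t_{1},\dots,t_{s}]\).

  \ref{main-3}\,\(\Leftrightarrow\)\,\ref{main-5}:
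  Write \(N_{n}=H_{K_{n}}^{*}(X)\). By the Gysin sequence, the restriction \(N_{n-1}\to N_{n}\)
  is surjective if and only if \(t_{n}\) acts injectively on~\(N_{n-1}\), and then \(N_{n}=N_{n-1}/t_{n}N_{n-1}\).
  By induction on~\(s\), the sequence \((t_{1},\dots,t_{s})\) is regular on~\(N_{0}\) if and only if
  \(N_{n-1}\to N_{n}\) is surjective for all~\(1\le n\le s\). This in turn says that \(N_{0}\to N_{n}\)
  is surjective for all~\(n\le s\).
\end{proof}

\section{Remarks about \texorpdfstring{\(2\)}{2}-tori and characteristic~\texorpdfstring{\(0\)}{0}}
\label{sec:remarks}

\subsection{The case of \texorpdfstring{\(2\)}{2}-tori}

If \(p=2\), then \(H^{*}(BG)\) is itself a polynomial ring, and we recover~\cite[Thm.~10.2]{AFP}.

\begin{theorem}
  Let \(p=2\) and \(\Gamma=G\). All five conditions of Theorem~\ref{thm:main} remain equivalent if one replaces
  \(T\) by~\(G\), the ring~\(R\) by~\(H^{*}(BG)\), the space~\(H^{2}(BT;\FF_{2})\) by~\(H^{1}(BG;\FF_{2})\)
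  and subtori by subgroups of~\(G\).
\end{theorem}

\begin{proof}
  Take \(V=H^{1}(BG;\FF_{2})=\Hom(G,\Z_{2})\). The isomorphism~\eqref{eq:kunneth} is linear over
  \(H^{*}(BG)=H^{*}(BQ)\otimes H^{*}(BP)\), so that Proposition~\ref{prop:strata} holds over this ring.
  Now repeat the proof of Theorem~\ref{thm:main}, with \(K_{s}=\ker t_{1}\cap\dots\cap\ker t_{s}\) for
  a basis~\(t_{1}\),~\dots,~\(t_{r}\) of~\(V\). The Gysin sequence to be used is that of the double
  cover~\(X_{K_{n}}\to X_{K_{n-1}}\), whose Euler class is~\(t_{n}\).
\end{proof}

\subsection{The case of characteristic~\texorpdfstring{\(0\)}{0}}

Sections~\ref{sec:alg} and~\ref{sec:couples} are valid over any field. Let \(\kk\) be of characteristic~\(0\),
and filter a \(T\)-space as in~\cite{AFP1} by orbit dimension. The computation in the proof
of~\cite[Prop.~4.2]{AFP1} exhibits \(H_{T}^{*}(X_{i},X_{i-1})\) as a finite sum of elementary modules of height~\(i\)
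for~\(V=H^{2}(BT;\Q)\). Theorem~\ref{thm:alg} therefore also yields~\cite[Thm.~1.1]{AFP1}.
We do not address the extensions to non-abelian groups and general regular rings
mentioned in~\cite[Rem.~8.6]{AFP}.

\end{document}
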